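# A short proof of the Belegradek–Kapovitch obstruction to nonnegative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a closed simply connected manifold whose rational cohomology has no nonzero derivations of negative degree, and let $T$ be a torus. Belegradek and Kapovitch proved that every nonnegatively curved vector bundle over $C\times T$ becomes a pullback from $C$ in a finite cover. We give a short proof that uses no splitting theorem and no analysis of self-homotopy equivalences. Bochner's theorem on the soul provides a single derivation that kills the characteristic classes, and its kernel is found by linear algebra.

## 1. Statement and earlier work

Throughout, $C$ is a closed simply connected smooth manifold, $T=\mathbb R^r/\mathbb Z^r$, and $B=C\times T$. We identify $C$ with $C\times\{0\}$ and put $\mu_m(c,t)=(c,mt)$. A vector bundle $\xi$ over $B$ *virtually comes from $C$* if, for some $m\ge1$,
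$$\mu_m^*\xi\;\cong\;\mu_0^*\xi=(\xi|_C)\times T .$$
A *derivation of degree $n$* of a graded algebra is a linear map $D$ of degree $n$ with $D(ab)=(Da)b+(-1)^{n|a|}a\,Db$. Characteristic classes have rational or real coefficients.

The main theorem of [BK2] is the following (Theorem 1.3 there).

**Theorem 1.** *Suppose that $H^*(C;\mathbb Q)$ has no nonzero derivation of negative degree. If the total space of a vector bundle $\xi$ over $C\times T$ admits a complete metric with $\sec\ge0$, then $\xi$ virtually comes from $C$.*

### Earlier proofs

The first obstructions of this kind, for flat souls, are due to Özaydin and Walschap [ÖW]. Theorem 1 was proved by Belegradek and Kapovitch [BK2] and independently by Pan [Pa]. These are the only proofs I know of, and both have four steps.

1. A finite cover of the pair (total space, soul) is diffeomorphic to the product of a torus and a simply connected pair [Wi], [BK1, §2]. The proof splits the universal cover isometrically, analyses the deck group, and deforms its action.
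2. Comparing this product with $C\times T$ reduces the problem to one about self-homotopy equivalences of $C\times T$ [BK2, §3].
3. The induced automorphisms of cohomology are analysed inductively, through a "Taylor expansion" in the torus variables [BK2, §4], [Pa].
4. Obstruction theory passes from characteristic classes to bundles [BK1, Theorem 4.4].

### What is new

We replace steps 1–3 by one operator on the cohomology of the soul,
$$N=\sum_j\theta_j\wedge\iota_{X_j}.$$
Here the $\theta_j$ are an orthonormal basis of parallel 1-forms and the $X_j$ are the dual vector fields. Since $N$ is a derivation rather than an automorphism, all its coefficients in the torus variables are derivations at once, and no induction is needed. Step 4 remains, and we prove it in full.

With no extra work, the argument gives the following statement, which contains Theorem 1.

**Theorem 2.** *Let $\xi$ be a vector bundle of rank $k\ge1$ over $C\times T$ whose total space admits a complete metric with $\sec\ge0$. Suppose that every derivation of $H^*(C;\mathbb Q)$ of degree $-1,\dots,-r$ kills the classes*
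$$e(\xi|_C)\qquad\text{and}\qquad p_i(TC\oplus\xi|_C),\quad 0<2i<k.$$
*Then $\xi$ virtually comes from $C$.*

Sections 2 and 3 contain the whole proof. Section 4 deduces the companion Theorems 1.1 and 1.2 of [BK2]. The example in [BK2, Theorem 1.4], which shows that some hypothesis is necessary, is not treated here.

We use no result of [BK1], [BK2] or [Pa]. Besides textbook facts on de Rham cohomology, characteristic classes and obstruction theory, the proof needs two classical theorems.

- **Soul theorem** [CG]. A complete open manifold $M$ with $\sec\ge0$ contains a closed totally geodesic submanifold $S$, its soul, whose inclusion is a homotopy equivalence. Every plane spanned by a vector tangent to $S$ and a vector normal to $S$ has zero curvature ([CG, Theorem 3.1]; see also [Pe]).
- **Bochner's theorem** [Bo]. On a closed manifold with $\mathrm{Ric}\ge0$, every harmonic 1-form is parallel.

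## 2. A derivation that kills the characteristic classes

Let $S$ be a soul of $M$, with normal bundle $\nu$. The following curvature computation is of a known type (compare [ÖW], [GW]).

**Lemma 3.** *If $X$ is a parallel vector field on $S$, then contraction with $X$ annihilates the curvature forms of $TS$ and of $\nu$.*

*Proof.* Let $R$ be the curvature tensor of $M$, with the sign convention $R(a,b,a,b)\ge0$. Since $S$ is totally geodesic, $TS$ and $\nu$ are parallel subbundles of $TM|_S$. Hence their curvatures are restrictions of $R$, and $R$ vanishes when three arguments are tangent to $S$ and one is normal. Since $X$ is parallel, $R(X,\cdot,\cdot,\cdot)=0$ on $TS$.

It remains to show that $R(X,Y,U,V)=0$ for $Y$ tangent and $U,V$ normal. By the soul theorem, $R(Z,W,Z,W)=0$ for all tangent $Z$ and normal $W$. Polarizing in $Z$ and in $W$ gives
$$R(X,U,Y,V)=R(X,V,U,Y)=:\alpha ,$$
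and the first Bianchi identity then gives $R(X,Y,U,V)=2\alpha$. Therefore
$$
\begin{aligned}
0&\le R(X+tU,\,Y+tV,\,X+tU,\,Y+tV)\\
&=2t^2\big(R(X,Y,U,V)+R(X,V,U,Y)\big)+O(t^3)=6\alpha t^2+O(t^3).
\end{aligned}
$$
So $\alpha\ge0$. Replacing $V$ by $-V$ gives $\alpha=0$. ∎

**Proposition 4.** *Let $\xi$ be an oriented vector bundle over $B$ whose total space $M$ has a complete metric with $\sec\ge0$. Then $H^*(B;\mathbb R)$ has a derivation $N$ of degree $0$ such that:*

- (a) *$Nx=x$ for all $x\in H^1(B;\mathbb R)$;*
- (b) *the image of $N$ lies in the ideal $J$ generated by $H^1(B;\mathbb R)$;*
- (c) *$N$ kills $e(\xi)$ and every $p_i(TB\oplus\xi)$.*

*Proof.* The inclusions of the zero section and of the soul identify the algebras $H^*(B)$, $H^*(M)$ and $H^*(S)$. Under this identification,
$$p_i(TB\oplus\xi)=p_i(TM)=p_i(TS\oplus\nu).$$
The closed manifold $S$ is homotopy equivalent to $B$, so it is orientable and has the same dimension. Orient $B$ and $S$ so that $[S]=[B]$ in $H_*(M;\mathbb Z)$. Then $M$ and $\nu$ inherit orientations. The Poincaré dual of a closed oriented submanifold restricts on it to the Euler class of its normal bundle [MS, §11]. Thus $e(\xi)=e(\nu)$, and it suffices to construct $N$ on $H^*(S;\mathbb R)$.

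The soul has $\sec\ge0$. By Bochner's theorem, $H^1(S;\mathbb R)$ has a basis represented by pointwise orthonormal parallel forms $\theta_1,\dots,\theta_r$. Let $X_1,\dots,X_r$ be the dual parallel vector fields.

The flow of $X_j$ consists of isometries, so its closure in the isometry group of $S$ is compact and connected. By averaging over this group, the forms with $L_{X_j}\omega=0$ compute $H^*(S;\mathbb R)$. (This standard fact is used similarly in [BLO].) The contraction $\iota_{X_j}$ preserves these forms, and on them it anticommutes with $d$ by Cartan's formula. It therefore induces a derivation $\delta_j$ of $H^*(S;\mathbb R)$ of degree $-1$. Put
$$Nz=\sum_j[\theta_j]\,\delta_jz .$$

This is a derivation of degree $0$, and (b) is clear. Orthonormality gives $N[\theta_i]=[\theta_i]$, which is (a). The Chern–Weil forms representing $e(\nu)$ and $p_i(TS\oplus\nu)$ are polynomials in the curvature forms, so each $\iota_{X_j}$ kills them by Lemma 3. Being closed, they are also killed by $L_{X_j}$. Hence each $\delta_j$ kills their classes, which gives (c). ∎

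## 3. Proof of Theorems 1 and 2

The map $\mu_2^*$ is zero on $H^1(B;\mathbb Z/2)$, so $\mu_2^*\xi$ is orientable. It has the same restriction to $C$ as $\xi$, and its total space covers that of $\xi$. We may therefore assume that $\xi$ is oriented. Let $N$ be given by Proposition 4.

### Step 1. The characteristic classes come from $C$

Let $A=H^*(C;\mathbb R)$, and let $x_1,\dots,x_r$ be a basis of $H^1(T;\mathbb R)=H^1(B;\mathbb R)$. For $I\subset\{1,\dots,r\}$, write $x_I$ for the ordered product of the $x_i$ with $i\in I$. Then
$$H^*(B;\mathbb R)=A\oplus J,\qquad J=\bigoplus_{I\ne\emptyset}x_IA .$$
By (b), there are linear maps $D_I\colon A\to A$ with
$$Na=\sum_{I\neq\emptyset}x_I\,D_Ia\qquad(a\in A).\tag{1}$$
Comparing coefficients of $x_I$ in $N(ab)=(Na)b+a\,Nb$ shows that $D_I$ is a derivation of degree $-|I|$. The Leibniz rule is a linear system with rational coefficients, so $D_I$ is a real linear combination of derivations of $H^*(C;\mathbb Q)$ of that degree.

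By (a),
$$N(x_Ia)=|I|\,x_Ia+x_I\,Na ,$$
and by (1) the last term has degree greater than $|I|$ in the $x_i$. So $N|_J$ is triangular with positive diagonal entries. In particular, **$N$ is injective on $J$.**

Let $z$ be $e(\xi)$ or one of the $p_i(TB\oplus\xi)$ with $0<2i<k$. Write $z=a+w$ with $a\in A$ and $w\in J$. Then $a=z|_C$ is $e(\xi|_C)$ or $p_i(TC\oplus\xi|_C)$, so $Na=0$ by (1) and the hypothesis. Also $Nz=0$ by (c). Hence $Nw=0$, so $w=0$ and $z\in A$.

Since $p(\xi)=p(TC)^{-1}\,p(TB\oplus\xi)$, we conclude that
$$e(\xi)\in A\qquad\text{and}\qquad p_i(\xi)\in A\quad(0<2i<k).\tag{2}$$

### Step 2. The bundle comes from $C$ in a finite cover

The idea of killing torsion obstructions by the covers $\mu_m$ is from [BK1].

The algebra $H^*(BSO(k);\mathbb Q)$ is polynomial on the $p_i$ with $0<2i<k$, together with $e$ if $k$ is even [MS, Theorem 15.9]. These generators therefore define a rational homotopy equivalence from $BSO(k)$ to a product of Eilenberg–Mac Lane spaces. Writing $\pi_n=\pi_n(BSO(k))$, the generators $u_1,\dots,u_s$ of degree $n$ thus give an isomorphism
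$$(u_1,\dots,u_s)\colon\ \pi_n\otimes\mathbb Q\longrightarrow\mathbb Q^s.\tag{3}$$

Let $f\colon B\to BSO(k)$ classify $\xi$, and put $g=f\circ\mu_0$. By (2), $f^*=g^*$ on rational cohomology. We allow two operations on $f$: homotopy relative to $C$, and replacement by $f\circ\mu_m$ with $m\ge1$. Both leave $g$ unchanged. Both preserve the equality $f^*=g^*$, since $g\circ\mu_m=g$.

Give $B$ the product of a finite cell structure on $C$ and the standard one on $T$, so that each $\mu_m$ is cellular. Let $B_n$ be the union of $C$ and the $n$-skeleton. We arrange inductively that $f=g$ on $B_n$. This already holds on $B_0=C$.

Suppose that $f=g$ on $B_{n-1}$. The obstruction to making them agree on $B_n$, by a homotopy fixed on $C$ and the $(n-2)$-skeleton, is the difference class [Hu, Ch. VI]
$$o(f,g)\in H^n(B,C;\pi_n)=\bigoplus_{j\ge1}H^{n-j}(C;\pi_n)\otimes H^j(T;\mathbb Z).$$
The coefficient map $u_l\colon\pi_n\to\mathbb Q$ sends $o(f,g)$ to a relative class whose image in $H^n(B;\mathbb Q)$ is $f^*u_l-g^*u_l=0$. This relative class is itself zero, because $C$ is a retract of $B$. By (3), $o(f,g)$ is therefore torsion, say $m\cdot o(f,g)=0$ with $m\ge 1$.

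Now $\mu_m^*$ multiplies the $j$th summand above by $m^j$. By naturality,
$$o(f\circ\mu_m,\,g)=\mu_m^*\,o(f,g)=0,$$
which completes the inductive step.

At $n=\dim B$ we obtain $\mu_m^*\xi\cong\mu_0^*\xi$ for some $m\ge1$. This proves Theorem 2, and hence Theorem 1. ∎

**Remark.** The topological version of Theorem 1, called splitting rigidity in [BK2], follows in the same way. There, in place of curvature, one assumes that a finite cover of the total space is diffeomorphic to $E\times T$, where $E$ is a vector bundle over a closed simply connected manifold $C'$. Pass to that cover and let $N$ be multiplication by $j$ on $H^*(E)\otimes H^j(T)$. Properties (a) and (b) are clear. Property (c) follows from the first paragraph of the proof of Proposition 4, with $S=C'\times T$.

## 4. Rank two bundles and biquotients

**Corollary 5** ([BK2, Theorems 1.1 and 1.2]). *Let $\xi$ be a rank $k$ vector bundle over $C\times T$ whose total space admits a complete metric with $\sec\ge0$. Then $\xi$ virtually comes from $C$ in each of the following cases:*

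1. *$k=2$;*
2. *$k\le4$ and $C=G/\!/H$ is a biquotient of compact Lie groups with $H$ semisimple.*

*Proof.* We check the hypothesis of Theorem 2, using rational coefficients. First,
$$\text{a derivation } D \text{ of degree } -2n<0 \text{ kills } H^{2n}(C).\tag{4}$$
Indeed, for $a\in H^{2n}(C)$ choose the least $m\ge1$ with $a^m=0$. Then $0=D(a^m)=m\,a^{m-1}Da$. Since $Da$ is a scalar, it is zero.

Case 1 follows from (4) and $H^1(C)=0$.

In case 2, consider the homotopy sequence of $H\to G\to C$. Since $C$ is simply connected, we may replace $G$ and $H$ by their identity components. Since $\pi_1H$ is finite and $\pi_2G=0$, the groups $\pi_1G$ and $\pi_2C$ are finite. Thus $G$ is semisimple and $H^2(C)=0$. The classes in Theorem 2 are then zero or of degree $4$. By (4), it remains to show that a derivation $D$ of degree $-1$ kills every $a\in H^4(C)$.

We use the Cartan model of $C$, derived as in [BK2, §7]. By [E], $C$ is the homotopy pullback of the diagonal $BG\to BG\times BG$ along $BH\to BG\times BG$. If $H^*(BG)=\mathbb Q[y_1,\dots,y_l]$, the diagonal is modelled by adjoining odd generators $q_i$ with $dq_i=y_i\otimes1-1\otimes y_i$. Pulling back this model [FHT, Proposition 15.8] shows that $H^*(C)$ is the cohomology algebra of
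$$H^*(BH)\otimes\Lambda(q_1,\dots,q_l),\qquad d|_{H^*(BH)}=0,\quad dq_i\in H^*(BH).$$
Each $\partial/\partial q_i$ anticommutes with $d$, so it induces a derivation $\partial_i$ of $H^*(C)$.

By semisimplicity, $|q_i|\ge3$ and $H^j(BH)=0$ for $0<j<4$. So $Da$ is represented by a linear combination of the $q_i$ of degree $3$. If $Da\neq0$, then $\partial_iDa\ne0$ for one of these $q_i$. But $\partial_ia\in H^1(C)=0$, so the derivation $\partial_iD+D\partial_i$ of degree $-4$ does not kill $a$. This contradicts (4). ∎
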